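# Gromov's space of pyramids is a Hilbert cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Gromov's compactification of the space of metric measure spaces is homeomorphic to the Hilbert cube. Its analogue without measures, the Nakajima–Shioya compactification of the Gromov–Hausdorff space, is not even an absolute neighborhood retract. We also prove that the box space and the Gromov–Hausdorff–Prokhorov space are homeomorphic to $\ell^2$, and that a generic compact metric space is the center of arbitrarily small Gromov–Hausdorff balls that are not simply connected. This answers all six questions at the end of Ishiki's paper *The topology of Gromov–Hausdorff space*.

## 1. Introduction

An *mm-space* is a complete separable metric space with a Borel probability measure of full support. Let $\mathcal X$ be the set of their isomorphism classes, with Gromov's box metric. Write $Y\prec X$ if there is a measure-preserving 1-Lipschitz map $X\to Y$.

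A *pyramid* is a nonempty, closed, downward closed, directed subset of $\mathcal X$. Under Kuratowski convergence, the pyramids form a compact metrizable space $\Pi$. The map $X\mapsto\{Y:Y\prec X\}$ makes $\Pi$ a compactification of the concentration topology on mm-spaces [G, S1]. Limits of spaces of unbounded dimension, such as the spheres $S^n(\sqrt n)$, live in $\Pi$ [S2].

Let $\mathcal M$ be the Gromov–Hausdorff space and $\Pi_{GH}$ its Nakajima–Shioya compactification [NS], recalled in Section 5. Let $\mathcal E$ be the Gromov–Hausdorff–Prokhorov space of compact metric spaces with a probability measure of arbitrary support.

**Previous results.** Kazukawa, Nakajima and Shioya proved that $\Pi$ and $\mathcal X$ are contractible and locally path connected [KNS1]. They asked whether $\mathcal X\cong\ell^2$ and whether $\Pi$ is locally contractible [KNS2, Questions 5.1 and 5.4]. Gigli, Suzuki and Vincini represented individual pyramids by extended metric measure spaces [GSV].

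Ishiki [I] proved that $\mathcal M\cong\ell^2$, and that the subspace of $\mathcal E$ given by isometry-invariant measures of full support is an absolute retract. He ended with six questions. Four ask for the homeomorphism types of $\Pi$, $\mathcal X$, $\mathcal E$ and $\Pi_{GH}$. The other two ask whether small balls of $\mathcal M$ contract in themselves, or in proportionally larger balls. To my knowledge all six were open.

**New results.**

**Theorem A.** $\Pi$ is homeomorphic to the Hilbert cube $[0,1]^{\mathbb N}$.

In particular, $\Pi$ is locally contractible, is topologically homogeneous, and has the fixed point property.

**Theorem B.** $\mathcal X$ and $\mathcal E$ are homeomorphic to $\ell^2$.

**Theorem C.** $\Pi_{GH}$ is not an absolute neighborhood retract. In particular, it is not a Hilbert cube.

**Theorem D.** Let $\omega(r)\ge r$ satisfy $\omega(r)\to0$ as $r\to0$. For every $X$ in a residual subset of $\mathcal M$, there are radii $r_j\to0$ such that $B(X,r_j)$ contains a loop that is not null-homotopic in $B(X,\omega(r_j))$.

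Taking $\omega(r)=r+\sqrt r$ answers both questions about balls negatively.

**Method.** Like Ishiki, we approximate the identity through an orbit space of a product of orthogonal groups. His coordinates come from the distance operator of a compact space, and a pyramid has no such operator. We instead select a *random* Lipschitz map by convex minimization and compress it to compact data. We then rebuild a pyramid from infinitely many conditionally independent noisy copies of its values. The main estimate, Lemma 3, shows that errors do not accumulate with the number of copies.

The proof borrows Maurey's empirical method, covariance reduction by exponential tilting (compare [E]), and the $\ell^1$ gradient bound for $\ell^\infty$-Lipschitz functions (compare [Au]).

## 2. Tools

AR and ANR mean absolute retract and absolute neighborhood retract for metrizable spaces. Spaces of measures carry the weak topology. We use the following results.

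* **Hanner** [H, Theorem 7.2]. A separable metrizable space is an ANR if, for every open cover $\mathcal U$, its identity is $\mathcal U$-homotopic to a map factoring through an ANR. A contractible ANR is an AR.
* **Antonyan** [A1, Theorem 8]. If $G$ is a compact metrizable group, the orbit space of a metrizable $G$-AR is an AR. A compact metrizable convex subset of a locally convex space with a continuous affine $G$-action is a $G$-AR, by Dugundji's extension theorem and Haar averaging. Its hyperspace of nonempty compact subsets is also a $G$-AR [A2, Proposition 3.1].
* **Toruńczyk** [T1]. A compact AR is a Hilbert cube if it has pairs of self-maps, arbitrarily close to the identity, with disjoint images.
* **Toruńczyk** [T2]. A complete separable AR is homeomorphic to $\ell^2$ if, for every open cover $\mathcal U$, every sequence of maps from the Hilbert cube is $\mathcal U$-close to a sequence whose images form a discrete family.

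**Lemma 1.** Let $M$ be separable and metrizable, and let $\mathcal A$ be a compact AR. Let $S:M\to\mathcal A$ and $\mathcal R:\mathcal A\times[1,\infty)\to M$ be continuous. Suppose $\mathcal R(S(x_j),t_j)\to x$ whenever $x_j\to x$ and $t_j\to\infty$. Then $M$ is an AR.

*Proof.* Set $H(x,t)=\mathcal R(S(x),t)$ and $H(x,\infty)=x$. This is continuous on $M\times[1,\infty]$. Given an open cover, a partition of unity gives a continuous $t(x)<\infty$ such that each $H(\{x\}\times[t(x),\infty])$ lies in a member of the cover. The map $x\mapsto H(x,t(x))$ factors through the contractible ANR $\mathcal A\times[1,\infty)$. So $M$ is a contractible ANR. ∎

**Spectral coordinates.** For $0<\eta<1$, fix a continuous $\varphi:[0,1]\to[0,1]$ equal to $0$ on $[0,\eta/2]$ and to $1$ on $[\eta,1]$. Put $n=2\lceil2/\eta\rceil$.

Let $\Phi$ be a random vector in the unit ball of a real Hilbert space. Put $T=\mathbb E\,\Phi\otimes\Phi$ and $P=\varphi(T)$. Since $\operatorname{tr}T\le1$, the rank of $P$ is at most $n/2$. Choose a linear isometric embedding $J:\operatorname{ran}P\to\mathbb R^n$; it is unique up to $O(n)$. We call $p=JP\Phi$ the *$\eta$-coordinates* of $\Phi$. They lie in the Euclidean unit ball, and
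$$\mathbb E\langle\Phi-P\Phi,v\rangle^2=\langle(1-P)^2Tv,v\rangle\le\eta\|v\|^2.\tag{1}$$

For two random vectors in the same Hilbert space, we may use one $J$ defined on $\operatorname{ran}P+\operatorname{ran}P'$. Polynomial approximation of $\varphi$ shows that $\|P-P'\|\to0$ as $\|T-T'\|\to0$, uniformly over all Hilbert spaces.

Throughout, $s_k(t)=\min\{1,(2-2|t-k|)_+\}$.

## 3. Proof of Theorem A

### 3.1. Measurements

A probability measure on $\mathbb R^N$ is regarded as an mm-space with the supremum norm. Let $W$ be the corresponding 1-Wasserstein distance. We identify each mm-space with its pyramid.

Let $I_k=[-k,k]^k$, and let $L_k(X)$ be the set of 1-Lipschitz maps $X\to I_k$. The set
$$M_k(\mathcal P)=\{f_*\mu_X:X\in\mathcal P,\ f\in L_k(X)\}$$
is compact. Let $D_k(\mathcal P,\mathcal Q)\le2k$ be the Hausdorff distance, with respect to $W$, between $M_k(\mathcal P)$ and $M_k(\mathcal Q)$.

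Convergence in $\Pi$ is equivalent to convergence in every $D_k$ [S2, §3; OS, §3]. We therefore use the metric $d_\Pi=\sum_{k\ge1}2^{-k}D_k$. Finite mm-spaces are dense in $\Pi$ [S1]. Since 1-Lipschitz maps into cubes extend,
$$d_\Pi(\rho,\rho')\le W(\rho,\rho')\tag{2}$$
for probability measures on the same $\mathbb R^N$.

### 3.2. Simulating independent noise

For each $k$, fix a finite set $A_k\subset I_k$ and a continuous map
$$\beta_k:I_k\to\Delta_k:=\operatorname{Prob}(A_k)\subset\mathbb R^{A_k}$$
such that $\beta_k(v)$ is supported within distance $1/k$ of $v$. Let $\theta_k$ be the probability measure on $\mathbb R^k$ with density proportional to $e^{-k|v|_1}$. Put
$$C_k=2ke^{2k^3},\quad \tau_k=(k|A_k|C_k)^{-2},\quad R_k=1/\tau_k,\quad \eta_k=\tau_ke^{-2R_k}.$$

Given levels $k_1,\dots,k_m$, with repetitions allowed, and $q\in\prod_j\Delta_{k_j}$, define
$$N(q)=\bigotimes_j(q_j*\theta_{k_j})\quad\text{on}\quad V=\prod_j\mathbb R^{k_j}.$$

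**Lemma 2.** Let $g:V\to\mathbb R$ be 1-Lipschitz and put $\hat g(q)=\int g\,dN(q)$. Let $o_j(q)$ be the oscillation of $\hat g$ when only $q_j$ is varied. Then
$$\sum_j\frac{o_j(q)}{C_{k_j}}\le1,\qquad |\hat g(q)-\hat g(q')|\le\max_jC_{k_j}|q_j-q_j'|_1.$$

*Proof.* After mollifying, we may assume $g$ is smooth. Then $\sum_j|\nabla_jg|_1\le1$.

Since $\hat g$ is affine in $q_j$, its oscillation is attained at two vertices $\delta_a,\delta_b$. For all $v\in I_k$ and $q\in\Delta_k$, comparison of densities gives $\delta_v*\theta_k\le e^{2k^3}q*\theta_k$. Moving $v$ along the segment from $a$ to $b$ therefore gives
$$o_j(q)\le C_{k_j}\int|\nabla_jg|_1\,dN(q).$$
Summing proves the first inequality. The second follows by differentiating $\hat g$ along the segment from $q$ to $q'$. ∎

Let $(X,\mu)$ be a finite mm-space. For $f\in L_k(X)$, put $\Phi(f)=\beta_k\circ f$. This lies in the unit ball of $L^2(\mu;\mathbb R^{A_k})$. Call $\lambda\in\operatorname{Prob}(L_k(X))$ *mixing* if
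$$\operatorname{Var}_\lambda\langle\Phi(f),v\rangle\le9\tau_k\|v\|^2\quad\text{for all }v.$$

**Lemma 3.** There are numbers $\delta(l,k)$, tending to $0$ as $k\to\infty$ for each $l$, with the following property. Let $X$ be any finite mm-space and $m$ any positive integer. For $j\le m$, let $\lambda_j\in\operatorname{Prob}(L_{k_j}(X))$ be mixing, where $k_j\ge k$. Put
$$\kappa_j(x)=\int\beta_{k_j}(f(x))\,d\lambda_j(f),\qquad \rho=\int N(\kappa(x))\,d\mu(x).$$
Then every element of $M_l(\rho)$ is within $\delta(l,k)$ of $M_l(X)$.

*Proof.* Fix a 1-Lipschitz map $h:V\to I_l$. Sample $f_j\sim\lambda_j$ independently. Write $f=(f_j)_j$ and $q_f(x)=(\beta_{k_j}(f_j(x)))_j$, and put
$$\rho_f=\int N(q_f(x))\,d\mu(x).$$
By independence, $\mathbb E\rho_f=\rho$.

Let $\xi\sim\bigotimes_j\theta_{k_j}$ and define $h_f(x)=\mathbb E_\xi h(f(x)+\xi)$. Then $h_f\in L_l(X)$. The Poincaré inequality for the two-sided exponential law [BL] tensorizes to
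$$\operatorname{Var}g(\xi)\le4k^{-2}\,\mathbb E|\nabla g(\xi)|_2^2\le4k^{-2}$$
for every 1-Lipschitz $g$. Apply this to the $l$ coordinates of $h$. Since rounding by $\beta$ moves points by at most $1/k$,
$$W(h_*\rho_f,(h_f)_*\mu)\le(1+2\sqrt l)/k.\tag{3}$$

It remains to show that $h_*\rho_f$ concentrates around its mean. Let $\psi:I_l\to\mathbb R$ be 1-Lipschitz, let $g=\psi\circ h$, and put
$$F(f)=\int g\,d\rho_f=\int\hat g(q_f(x))\,d\mu(x).$$
With the other variables fixed, $F$ is a constant plus $\langle\Phi(f_j),v_j\rangle$. We may take $v_j(x)_a$ to be the change in $\hat g$ when its $j$th argument moves from a fixed vertex to $\delta_a$. Thus $|v_j(x)_a|\le o_j(q_f(x))$.

The Efron–Stein inequality [BLM, Theorem 3.1], the mixing hypothesis and Lemma 2 give
$$\operatorname{Var}F\le\sum_j\mathbb E\operatorname{Var}_{f_j}F
\le\mathbb E\int\sum_j9\tau_{k_j}|A_{k_j}|\,o_j(q_f(x))^2\,d\mu(x)\le\frac9{k^2}.$$

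For $\varepsilon>0$, finitely many test functions $\psi$, say $b(l,\varepsilon)$ of them, compute $W$ on $\operatorname{Prob}(I_l)$ up to $\varepsilon$. Hence
$$\mathbb E\,W(h_*\rho_f,h_*\rho)\le\varepsilon+3b(l,\varepsilon)/k.$$
Choose an $f$ satisfying this bound and apply (3). ∎

### 3.3. Encoding a pyramid

For finite $X$ and $f\in L_k(X)$, put
$$e_X(f)=d_\Pi(X,f_*\mu),\qquad e_k(X)=\min_{L_k(X)}e_X.$$
Then
$$\sup_Xe_k(X)\to0\quad(k\to\infty).\tag{4}$$
Indeed, $M_1(X),\dots,M_l(X)$ have $\varepsilon$-nets whose sizes are bounded independently of $X$. Concatenate maps realizing these nets and pad with zeros. For $k\ge k(l,\varepsilon)$, this gives $f\in L_k(X)$ with $D_i(X,f_*\mu)\le\varepsilon$ for all $i\le l$.

For $\lambda\in\operatorname{Prob}(L_k(X))$, define
$$\mathbf m(\lambda)=\Big(2^{-d/2}\int\Phi(f)^{\otimes d}\,d\lambda\Big)_{d\ge1},\qquad
\mathsf E_X(\lambda)=ke^{2R_k}\int e_X\,d\lambda+\|\mathbf m(\lambda)\|^2.$$
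The vector $\mathbf m(\lambda)$ lies in the unit ball of the Hilbert sum of the tensor powers. By compactness, $\mathsf E_X$ has a minimizer; choose one and call it $\lambda_k$.

Comparison with a Dirac mass at a minimum point of $e_X$ gives
$$\int(e_X-e_k(X))\,d\lambda_k\le e^{-2R_k}/k.\tag{5}$$
Along the segment from $\lambda_k$ to any $\lambda$, the energy is quadratic with nonnegative initial derivative. Hence
$$\|\mathbf m(\lambda)-\mathbf m(\lambda_k)\|^2\le\mathsf E_X(\lambda)-\mathsf E_X(\lambda_k).\tag{6}$$

Let $p_k(f)\in B_k\subset\mathbb R^{n_k}$ be the $\eta_k$-coordinates of $\Phi(f)$ under $\lambda_k$, where $B_k$ is the closed Euclidean unit ball. Put
$$Z_k=\operatorname{Prob}(B_k\times A_k),\qquad Z=\prod_kZ_k,\qquad G=\prod_kO(n_k).$$
By Antonyan's theorem, $\mathcal A=\operatorname{Prob}(Z)/G$ is a compact AR. Define
$$z_k(x)=\int\delta_{p_k(f)}\otimes\beta_k(f(x))\,d\lambda_k(f),$$
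and let $\nu_X\in\operatorname{Prob}(Z)$ be the law of $(z_k(x))_k$ for $x\sim\mu$.

**Lemma 4.** The map $X\mapsto[\nu_X]$ is uniformly continuous for $d_\Pi$. It therefore extends to a continuous map $S:\Pi\to\mathcal A$.

*Proof.* Consider a sequence of pairs of finite spaces $X,X'$ with $d_\Pi(X,X')\to0$. We suppress the sequence index.

Fix integers $K,s$. For each $k\le K$, independent sampling gives $f_{k,1},\dots,f_{k,s}\in L_k(X)$ whose empirical measure $\hat\lambda_k$ satisfies
$$\|\mathbf m(\hat\lambda_k)-\mathbf m(\lambda_k)\|^2+\Big|\int e_X\,d(\hat\lambda_k-\lambda_k)\Big|^2\le17/s.$$
Here we used $0\le e_X\le4$.

Concatenate all these maps into an element of $L_l(X)$, where $l=l(K,s)$. By the definition of $D_l$, there are maps $f'_{k,i}\in L_k(X')$ and a coupling $\pi$ of $\mu,\mu'$ with
$$\int\max_{k,i}|f_{k,i}(x)-f'_{k,i}(x')|_\infty\,d\pi\le D_l(X,X').$$
(Clamp each block into its cube $I_k$.) Let $\hat\lambda_k'$ be the empirical measure of the $f'_{k,i}$. Now let $K,s\to\infty$ so slowly that the right side still tends to zero.

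Fix $k$, and regard both Hilbert spaces as subspaces of $L^2(\pi;\mathbb R^{A_k})$. Uniform continuity of $\beta_k$ and (2) give
$$\|\mathbf m(\hat\lambda_k')-\mathbf m(\lambda_k)\|\to0,\qquad
\mathsf E_{X'}(\hat\lambda_k')-\mathsf E_X(\lambda_k)\to0.$$
Thus $\min\mathsf E_{X'}\le\min\mathsf E_X+o(1)$. The reverse inequality holds by symmetry. So $\hat\lambda_k'$ is asymptotically minimizing, and (6) yields
$$\|\mathbf m(\lambda_k')-\mathbf m(\lambda_k)\|\to0.\tag{7}$$

In particular, the second moment operators satisfy $\|T-T'\|\to0$, so $\|P-P'\|\to0$. Use a common $J$; this changes neither orbit. The coordinates of $p_k$ and $p'_k$ then have the form $\langle\Phi,w_i\rangle$ and $\langle\Phi,w_i'\rangle$, where $\|w_i\|,\|w_i'\|\le1$ and $\|w_i-w_i'\|\to0$.

Let $Q$ be a monomial of degree $d\ge0$ on $\mathbb R^{n_k}$. The function
$$x\longmapsto\Big(\int_{B_k\times\{a\}}Q\,dz_k(x)\Big)_{a\in A_k}$$
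is the contraction of $\int\Phi^{\otimes(d+1)}d\lambda_k$ with $d$ of the vectors $w_i$. By (7), it differs from its primed version by $o(1)$ in $L^2(\pi)$.

These moments determine the topology of the compact space $Z_k$. Hence the distance between $z_k(x)$ and $z_k'(x')$ tends to zero in $\pi$-probability. This holds for every $k$ with the same couplings, so the distance between $\nu_X$ and $\nu_{X'}$ tends to zero. ∎

### 3.4. Rebuilding a pyramid

Let $U_k$ be the closed Euclidean ball of radius $R_k$ in $\mathbb R^{n_k}$. To *tilt* a measure by $u\in U_k$ means to multiply it by $e^{\langle u,p\rangle}$ and normalize, where $p$ is the $B_k$-coordinate.

For $z\in Z$, let $q_k(z,u)\in\Delta_k$ be the $A_k$-marginal of the tilt of $z_k$. For $\nu\in\operatorname{Prob}(Z)$, let $\alpha_k(\nu)$ be the $\nu$-average of the $B_k$-marginal of $z_k$. Let $\Sigma_k(\nu,u)$ be the covariance matrix of the tilt of $\alpha_k(\nu)$, and put
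$$\chi_k(\nu,u)=\min\{1,(4-\|\Sigma_k(\nu,u)\|_{\rm op}/\tau_k)_+\}.$$
Both $q_k$ and $\chi_k$ are continuous.

For a finite list $\mathbf u=((k_j,u_j))_{j\le m}$ with $u_j\in U_{k_j}$, define
$$\rho_{\mathbf u}(\nu)=\int N\big((q_{k_j}(z,u_j))_j\big)\,d\nu(z).$$
Let $c_k:\mathbb R^k\to I_k$ be coordinatewise clamping. Let $Y_{\mathbf u}(\nu,t)$ be the image of $\rho_{\mathbf u}(\nu)$ under the 1-Lipschitz map
$$(v_j)_j\longmapsto\big(s_{k_j}(t)\,\chi_{k_j}(\nu,u_j)\,c_{k_j}(v_j)\big)_j.$$

Order the lists by inclusion as multisets. The sets $M_l(Y_{\mathbf u})$ increase with $\mathbf u$. By compactness of $\Pi$, the net $Y_{\mathbf u}(\nu,t)$ therefore converges to a pyramid $\mathcal R(\nu,t)$, and
$$M_l(\mathcal R(\nu,t))=\overline{\bigcup_{\mathbf u}M_l(Y_{\mathbf u}(\nu,t))}.\tag{8}$$

**Lemma 5.** $\mathcal R$ induces a continuous map $\mathcal A\times[1,\infty)\to\Pi$.

*Proof.* The action of $G$ only permutes the lists, so $\mathcal R$ is invariant.

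For bounded $t$, only finitely many levels have nonzero weight, and we discard the others. By Lemma 2, the functions
$$z\longmapsto\hat g\big((q_{k_j}(z,u_j))_j\big)$$
then have a common modulus of continuity on $Z$, independent of the list and of the 1-Lipschitz function $g$. By Kantorovich duality, the maps $\nu\mapsto\rho_{\mathbf u}(\nu)$ are equicontinuous for $W$.

The weights are uniformly continuous and multiply bounded coordinates. Hence the maps $(\nu,t)\mapsto Y_{\mathbf u}(\nu,t)$ are also equicontinuous for $W$. By (2), their limit is continuous. ∎

**Lemma 6.** $\mathcal R(S(\mathcal P),t)\to\mathcal P$ uniformly on $\Pi$ as $t\to\infty$.

*Proof.* By density, it suffices to show that $D_l(\mathcal R(\nu_X,t),X)\to0$ for each $l$, uniformly over finite $X$.

Let $\lambda_{k,u}$ be the probability measure proportional to $e^{\langle u,p_k(f)\rangle}\lambda_k$. Then $\lambda_{k,u}\le e^{2R_k}\lambda_k$, and the definitions give
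$$q_k(z(x),u)=\int\beta_k(f(x))\,d\lambda_{k,u},\qquad
\Sigma_k(\nu_X,u)=\operatorname{Cov}_{\lambda_{k,u}}(p_k).$$

Suppose $\chi_k(\nu_X,u)>0$. Under $\lambda_{k,u}$, the variance of $\langle P\Phi,v\rangle$ is at most $4\tau_k\|v\|^2$. By (1), the second moment of $\langle\Phi-P\Phi,v\rangle$ is at most $e^{2R_k}\eta_k\|v\|^2=\tau_k\|v\|^2$. So $\lambda_{k,u}$ is mixing.

*Upper bound.* Delete the entries of weight zero from a list. The remaining entries are mixing and have level at least $\lfloor t\rfloor$. By Lemma 3 and (8), every element of $M_l(\mathcal R(\nu_X,t))$ is within $\delta(l,\lfloor t\rfloor)$ of $M_l(X)$.

*Lower bound.* Choose $k$ with $s_k(t)=1$. Let $u\in\mathbb R^{n_k}$ maximize
$$\log\int e^{\langle u,p_k\rangle}d\lambda_k-\tfrac12\tau_k|u|_2^2.$$
The first-order condition says that $\tau_ku$ is the tilted mean of $p_k$, so $u\in U_k$. The second-order condition says that the tilted covariance is at most $\tau_k I$. Thus $\chi_k(\nu_X,u)=1$.

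Put $\bar q(f)=\int\Phi(f)\,d\mu$ and $\bar q=\int\bar q(f)\,d\lambda_{k,u}$. The one-entry list $(k,u)$ gives the space $Y=(c_k)_*(\bar q*\theta_k)$. For every $f\in L_k(X)$,
$$W(Y,f_*\mu)\le\sqrt{2/k}+k|\bar q-\bar q(f)|_1+1/k.$$
The three terms account for the noise, the change of weights, and the rounding.

Since $\lambda_{k,u}$ is mixing, the mean of the middle term is at most $3k|A_k|\sqrt{\tau_k}=3/C_k$. By (5), the mean of $e_X(f)$ is at most $e_k(X)+1/k$. Therefore
$$d_\Pi(Y,X)\le e_k(X)+2/k+\sqrt{2/k}+3/C_k.$$
This tends to zero uniformly by (4). Since $M_l(Y)\subset M_l(\mathcal R(\nu_X,t))$, the lemma follows. ∎

### 3.5. Conclusion

Lemmas 1, 4, 5 and 6 show that $\Pi$ is an AR.

Define $\mathcal R'$ like $\mathcal R$, but append to each $Y_{\mathbf u}(\nu,t)$ one independent centered Gaussian coordinate of variance $t^{-2}$. The proof of Lemma 5 shows that $\mathcal R'$ is continuous, and (2) gives $d_\Pi(\mathcal R,\mathcal R')\le1/t$.

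By (8), every measure in every $M_l(\mathcal R(\nu,t))$ has support of diameter at most $2t+2$. This fails for $\mathcal R'(\nu,t)$. So, for large $t$, the maps $\mathcal R(S(\cdot),t)$ and $\mathcal R'(S(\cdot),t)$ are close to the identity and have disjoint images. Toruńczyk's theorem proves Theorem A. ∎

## 4. Proof of Theorem B

Both spaces are complete and separable [S1, Kh]. Convergence $X_j\to X$ in $\mathcal X$ is equivalent to weak convergence of the measures after isometric embedding in a common complete separable space [L; GPW, Lemma 5.8]. For $\mathcal E$, the common space can be taken compact, and one also requires Hausdorff convergence [Kh].

Give each space $(X,d,\mu)$ a reference measure $\sigma$ of full support. For $\mathcal X$, take $\sigma=\mu$. For $\mathcal E$, use the main theorem of [I, Part I]. It assigns a full-support probability measure to every compact metric space, compatibly with isometries, so that Hausdorff convergence in a common compact space implies weak convergence. This is the only theorem of [I] that we use.

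**Encoding.** Put $\Phi(y)=e^{-d(y,\cdot)}\in L^2(\sigma)$. Let $p_k:X\to B_k$ be its $\eta_k$-coordinates for $y\sim\sigma$. In this section $Z_k$ is the set of positive measures of mass at most one on $B_k$, and $Z=\prod_kZ_k$. Define $z:X\to Z$ by
$$z_k(x)=(p_k)_*\big(e^{-d(x,\cdot)}\sigma\big).$$

For $\mathcal X$, put $\mathcal A=\operatorname{Prob}(Z)/G$ and $S(X)=[z_*\mu]$. For $\mathcal E$, let $\mathcal K(Z)$ be the hyperspace of $Z$ and put
$$\mathcal A=\{(K,\nu)\in\mathcal K(Z)\times\operatorname{Prob}(Z):\nu(K)=1\}/G,\qquad S(X)=[z(X),z_*\mu].$$

The second $\mathcal A$ is also a compact AR. To see this, take a Hilbertian norm on measures that induces the weak topology on $\operatorname{Prob}(Z)$, and average its square over $G$. Send $\nu$ to its unique nearest point in $\operatorname{Prob}(K)$. This is continuous because $\operatorname{Prob}(K)$ depends Hausdorff continuously on $K$. It equivariantly retracts the $G$-AR $\mathcal K(Z)\times\operatorname{Prob}(Z)$ onto the displayed set of pairs.

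To prove that $S$ is continuous, realize $X_j\to X$ in a common space. The formulas for $\Phi,p_k,z$ make sense on that whole space. By Skorokhod's theorem, choose random points $\xi_j\to\xi$ almost surely, defined on $[0,1]$, with laws $\sigma_j,\sigma$. They embed all the Hilbert spaces in $L^2[0,1]$.

Then $\Phi_j\to\Phi$ uniformly and $T_j\to T$ in norm. For each $k$, extend the embedding $J$ chosen for $X$ to $\operatorname{ran}P+\operatorname{ran}P_j$. With these choices $p_k^j\to p_k$ uniformly. Hence $z^j(x_j)\to z(x)$ whenever $x_j\to x$, and $S(X_j)\to S(X)$.

**Rebuilding.** Let $\mathcal W_k$ be the compact set of $k$-Lipschitz functions $B_k\to[0,k]$. Define a $G$-invariant pseudometric on $Z$ by
$$d_t(z,z')=\max_k\ s_k(t)\max_{w\in\mathcal W_k}\left|\log\frac{1+\int w\,dz_k}{1+\int w\,dz_k'}\right|.$$
It is jointly continuous in $t,z,z'$. The metric quotients of $(\operatorname{supp}\nu,d_t,\nu)$, respectively $(K,d_t,\nu)$, thus define a continuous map $\mathcal R$ on $\mathcal A\times[1,\infty)$.

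Let $X_j\to X$ as above and $t_j\to\infty$. Put $d^j(x,x')=d_{t_j}(z^j(x),z^j(x'))$ on the common space. Since $z^j_k(x)\le e^{d(x,x')}z^j_k(x')$, we have $d^j\le d$. We claim that $d^j\to d$ pointwise on $X\times X$.

Consider the functions
$$w(y)=F(\langle\Phi(y),v_1\rangle,\dots,\langle\Phi(y),v_r\rangle),$$
where $F\ge0$ is bounded and Lipschitz and $v_i\in L^2[0,1]$. Full support makes $\Phi$ injective on $X$. By Stone–Weierstrass and tightness, these functions are dense in the positive cone of $L^1(\sigma)$.

Fix such a $w$ and choose $k_j$ with $s_{k_j}(t_j)=1$. Define $w_j$ by replacing $\Phi$ with $P_j\Phi_j$, where $P_j$ is now the spectral cutoff at level $k_j$. For large $j$, the function $w_j$ is a member of $\mathcal W_{k_j}$ composed with $p^j_{k_j}$. By (1), $\int|w_j-w|\,d\sigma_j\to0$. Consequently
$$\liminf_jd^j(x,x')\ge\log\frac{1+\int e^{-d(x,y)}w(y)\,d\sigma(y)}{1+\int e^{-d(x',y)}w(y)\,d\sigma(y)}.$$
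By density this holds for all nonnegative $w\in L^1(\sigma)$. Let $w\sigma\to b\delta_x$, and then let $b\to\infty$. The right side tends to $d(x,x')$, proving the claim.

Since $d^j\le d$, it follows that $d^j(x_j,x_j')\to d(x,x')$ whenever $x_j\to x\in X$ and $x'_j\to x'\in X$. For $\mathcal E$, this gives $\sup_{X_j\times X_j}|d^j-d|\to0$. For $\mathcal X$, Egorov's theorem and tightness give subsets of $[0,1]$ of measure arbitrarily close to one on which $d^j(\xi_j(a),\xi_j(b))\to d(\xi(a),\xi(b))$ uniformly.

In both cases $\mathcal R(S(X_j),t_j)\to X$. By Lemma 1, both spaces are ARs.

**Discrete approximation.** We adapt the product argument of [I, Part IV]. Let $X[m,r]$ be the product of $X$, with the maximum metric, and $m$ equally weighted points at mutual distance $r$. It depends continuously on $(X,r)$ and is within distance $r$ of $X$. The function
$$c(X,r)=\iint(1-d/r)_+\,d\mu\,d\mu$$
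is positive and continuous, and $c(X[m,r],r)\le1/m$.

Given an open cover, choose a continuous $r(X)\in(0,1]$ such that each closed ball of radius $r(X)$ about $X$ lies in a member of the cover. Given maps $f_i$ from the Hilbert cube, put
$$g_i(a)=f_i(a)[m_i,r(f_i(a))].$$
Choose $m_i\ge i$ recursively so that $c(Y,r)>1/m_i$ for all $Y$ in the earlier images and all $r\in[\min r\circ f_i,1]$. The images are then pairwise disjoint compact sets.

Suppose $g_{i_j}(a_j)\to Y$ with $i_j\to\infty$. Positivity and continuity of $c$ force $r(f_{i_j}(a_j))\to0$. Then $f_{i_j}(a_j)\to Y$, contradicting $r(Y)>0$. So the family of images is locally finite, hence discrete. Toruńczyk's theorem proves Theorem B. ∎

## 5. Proof of Theorem C

For compact metric spaces, write $Y\precsim Y'$ if some map $Y\to Y'$ does not decrease distances. The points of $\Pi_{GH}$ are the nonempty, closed, downward closed, directed subsets of $\mathcal M$. Convergence is Kuratowski convergence: if $\mathcal P_j\to\mathcal P$, every member of $\mathcal P$ is a limit of members of $\mathcal P_j$, and every subsequential limit of such members lies in $\mathcal P$. The space is compact and metrizable, and $Y\mapsto\mathcal P_Y=\{X:X\precsim Y\}$ embeds $\mathcal M$ in it [NS].

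We construct a compact set $K$ inside an open set $U$ such that $H_{k-1}(K)\to H_{k-1}(U)$ is nonzero for all $k\ge4$. This is impossible in an ANR. There $U$ would be homotopy equivalent to a CW complex, and $K$ would map into a finite subcomplex.

**The spheres.** For $k\ge4$, let $V_k=\{1,\dots,k\}\times\{+,-\}$. The vertex $(i,\epsilon)$ has *position* $i$ and *type* $(b_i,\epsilon)$, where $b_1=\text{first}$, $b_k=\text{last}$, and $b_i=i\bmod2$ otherwise.

For vertices $v,w$ at positions $i<j$, the *color* of $\{v,w\}$ is the triple
$$(\text{type of }v,\ \text{type of }w,\ \text{whether }j=i+1).$$
Pairs in the same position get one additional color. There are at most 129 colors. Encode them, independently of $k$, by distinct multiples of $100$ in $[20000,40000]$. With $c(v,v)=0$, this defines a metric $c$ on $V_k$.

Put $D=10^6$. For $s\in\partial[-1,1]^k$, give $(i,\epsilon)$ the weight $w_s(i,\epsilon)=(\epsilon s_i)_+$. Define $Y_s=\{v^0,v^1:v\in V_k\}$ by
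$$d(v^a,w^a)=c(v,w),\qquad d(v^0,w^1)=D-c(v,w)\quad(v\ne w),$$
$$d(v^0,v^1)=D-10+10w_s(v).$$
The triangle inequalities follow from those for $c$ and from $|c(v,w)-10+10w_s(v)|\le c(v,w)$ for $v\neq w$. Each $Y_s$ has diameter $D$ and depends continuously on $s$. Let $K$ be the closure of the set of all $\mathcal P_{Y_s}$, over all $k\ge4$.

**The open set.** For a space $Y$ with at most 12 points, let $\delta(Y)$ be the infimum of the $\delta\ge0$ for which some map from $Y$ to some $Y_s$ decreases distances by at most $\delta$. This is Gromov–Hausdorff continuous. Let $U$ consist of the pyramids such that

* some member has diameter greater than $D-1$, and
* every member with at most 12 points has $\delta<1$.

The first condition is open. If $\delta(Y)\ge1$, the same holds after truncating the metric at $D+1$, and the truncated spaces lie in a compact subset of $\mathcal M$. So failure of the second condition is closed, and $U$ is open.

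Every pyramid in $K$ contains the two-point space of diameter $D$, and its members with at most 12 points have $\delta=0$. Thus $K\subset U$.

**Long pairs.** Let $Y\in\mathcal P\in U$. A pair of points of $Y$ is *long* if its length is at least $D-3$. Any six long pairs admit a *comparison*: a map $\iota$ from their union to some $Y_s$ that decreases distances by at most $1$. It sends each long pair $e$ to a pair $\{v^0,v^1\}$ of positive weight, and we write $\iota e=v$. Distinct vertices of positive weight have distinct positions.

For long pairs $e,e'$, put $\gamma=c(\iota e,\iota e')$. Their endpoints are at distance at most $\gamma+1$ if sent to the same side, and at most $D-\gamma+1$ otherwise. The triangle inequality gives the respective lower bounds $\gamma-4$ and $D-\gamma-4$. Hence
$$\gamma-4\le\operatorname{dist}(e,e')\le\gamma+1.\tag{9}$$
So $\gamma$ is the multiple of $100$ nearest to $\operatorname{dist}(e,e')$ and is independent of the comparison. Denote it by $c(e,e')$.

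Maps between members of $\mathcal P$ that do not decrease distances preserve $c$, because comparisons pull back. Call $e,e'$ *equivalent* if $c(e,e')=0$. Equivalent pairs have the same color with every third long pair.

Fix $k\ge4$. A *chain* is a sequence of long pairs $e_1,\dots,e_k$ with $c(e_i,e_j)=c((i,+),(j,+))$, computed in $V_k$.

**Lemma 7.** If $Y$ contains a chain, every long pair of $Y$ is equivalent to one of its terms. Any two chains in $Y$ are termwise equivalent.

*Proof.* Suppose $e$ is equivalent to no $e_i$. Consider a comparison of at most six of these pairs that includes $e_1,e_k,e$ and some $e_i$ with $1<i<k$. Their images have distinct positions.

The color $c(e_1,e_k)$ puts $\iota e_1,\iota e_k$ at the two end positions. Since $c(e_1,e_i)$ mentions "first", $\iota e_1$ is at the first position. The types of the other images can now be read from their colors with $e_1$. Thus $\iota e_j$ has the type $t_j$ of $(j,+)$. Also, $\iota e$ has a type $t$ that is independent of the comparison and is not an end type.

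Whenever $t_j\ne t$, the color $c(e_j,e)$ determines whether $\iota e_j$ precedes $\iota e$. It does for $j=1$ and does not for $j=k$. So there are indices $i<j$, successive among those of type different from $t$, at which the answer changes from yes to no. Adjacent types differ, so $j\le i+2$.

Compare $e_1,e_k,e_i,\dots,e_j,e$. The images of $e_i,\dots,e_j$ occupy consecutive positions, yet $\iota e$ occupies a further position between the outer two. This is a contradiction.

A second chain therefore determines a color-preserving permutation of $\{1,\dots,k\}$. It preserves adjacency, so it is the identity or the reversal. The label "first" excludes the reversal. ∎

**Detecting the spheres.** For $\mathcal P\in U$, let $\Lambda(\mathcal P)\subset[D-3,D+1]^k$ be the set of length vectors of chains in its members. It is compact by (9). By directedness and Lemma 7, it is closed under coordinatewise maximum. If it is nonempty, it thus has a greatest element $\ell(\mathcal P)$. Moreover $\max_i\ell_i(\mathcal P)>D-1$, since a pair of length greater than $D-1$ can replace an equivalent term of a chain.

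Let $O\subset U$ be the set where $\Lambda\ne\emptyset$ and all $\ell_i>D-3$. Define $\Theta:U\to\Delta^{k-1}/\partial\Delta^{k-1}\cong S^{k-1}$ by
$$\Theta(\mathcal P)=\left(\frac{\ell_i-D+3}{\sum_j(\ell_j-D+3)}\right)_{i\le k}\quad\text{on }O,$$
and send $U\setminus O$ to the base point. The denominator exceeds $2$.

To check continuity, let $\mathcal P_n\to\mathcal P$ in $U$. By (9), every limit point of $\ell(\mathcal P_n)$ lies in $\Lambda(\mathcal P)$. If $\mathcal P\in O$, a chain realizing $\ell(\mathcal P)$ is a limit of chains in $\mathcal P_n$, so $\ell(\mathcal P_n)\to\ell(\mathcal P)$. If $\mathcal P\notin O$, every limit point has a coordinate equal to $D-3$, so $\Theta(\mathcal P_n)$ tends to the base point.

For $s\in\partial[-1,1]^k$, we have $\mathcal P_{Y_s}\in O$ exactly when all $s_i>0.7$. In that case $\ell_i-D+3=10s_i-7$. So $s\mapsto\Theta(\mathcal P_{Y_s})$ maps an open subset of the sphere homeomorphically onto the open simplex and collapses its complement. It has degree $\pm1$ and factors through $K\subset U$. This proves Theorem C. ∎

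## 6. Proof of Theorem D

Let $F$ be a finite metric space with at least three points, pairwise distinct nonzero distances, and strict triangle inequalities. Such spaces are dense in $\mathcal M$. Choose distinct $o,a,b\in F$. Let $\delta>0$ be less than half of every nonzero distance, every gap between distinct distances, and every slack in a triangle inequality.

For $n>20$ and $t\in[0,1]$, put $\zeta_j(t)=e^{2\pi i(j+t)/n}$. Form $X_t$ by replacing $o$ with points $v_1,\dots,v_n$ at mutual distance $\delta$, where
$$d(v_j,a)=d(o,a)+\tfrac\delta4\operatorname{Re}\zeta_j(t),\qquad
d(v_j,b)=d(o,b)+\tfrac\delta4\operatorname{Im}\zeta_j(t),$$
and $d(v_j,x)=d(o,x)$ for the other $x\in F$. These are metric spaces within distance $\delta/2$ of $F$. Since $X_1$ is isometric to $X_0$, they form a loop in $B(X_0,\delta/n)$.

Let $Y\in B(X_0,\delta/20)$. A correspondence of distortion less than $\delta/10$ divides $Y$ into sets $Y_x$, for $x\in X_0$. These are the classes of the relation $d<\delta/2$, so only their labels depend on the correspondence.

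Two labelings differ by a permutation of $X_0$ of distortion less than $\delta/5$. By the choice of $\delta$, it permutes the $v_j$ and fixes all other points. Hence
$$\Xi(Y)=\prod_{j=1}^n\Big(\operatorname{dist}(Y_{v_j},Y_a)-d(o,a)+i\big(\operatorname{dist}(Y_{v_j},Y_b)-d(o,b)\big)\Big)$$
is well defined. Composing correspondences shows that $\Xi$ is continuous. Its $j$th factor is within $\sqrt2\,\delta/10<\delta/4$ of $\frac\delta4\zeta_j(0)$, so $\Xi$ never vanishes.

On the loop, $\Xi(X_t)=e^{2\pi it}\,\Xi(X_0)$. The loop is therefore not null-homotopic in $B(X_0,\delta/20)$.

Given $m$, take $n$ so large that $r=2\delta/n<1/m$ and $\omega(r)+\delta/n<\delta/20$. For every $X\in B(X_0,\delta/n)$, the loop lies in $B(X,r)$ and is not null-homotopic in $B(X,\omega(r))$. Since $F$ is arbitrary and $\delta$ can be arbitrarily small, the spaces admitting such a radius $r<1/m$ contain a dense open set. Intersecting over $m$ proves Theorem D. ∎
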